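# Superdiffusive Transport and Ballistic Fronts at Quantum Resonance in the Kicked Nonlinear Rotator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kicked rotor with a cubic phase acting in the momentum representation, at the fundamental quantum resonance. Simulations by Rebuzzini, Wimberger and Artuso indicate that resonant transport survives this perturbation. We prove that it is never suppressed, for any nonlinear coupling and any finitely supported initial state. The front of the momentum distribution moves at exactly the linear speed. Along a sequence of times, probability at least $t^{-1/3-\varepsilon}$ travels at nearly that speed, and the mean square momentum exceeds $t^{5/3-\varepsilon}$. For an explicit discrete set of kick strengths these exponents are replaced by $2/5$ and $8/5$. The quadratic law seen numerically is not proved here.

## I. Introduction

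Experiments with Bose–Einstein condensates in pulsed optical lattices raise the question of whether the quantum resonances of the kicked rotor withstand a nonlinearity. In the linear rotor these resonances produce quadratic growth of the energy [1]. Rebuzzini, Wimberger and Artuso [2] simulated two nonlinear versions of the rotor. Their long-time data concern the kicked nonlinear rotator of Shepelyansky [3], which they call model 2, and this is the model treated here.

Let $\psi_t(n)$, $n\in\mathbb Z$, be the momentum amplitudes after $t$ kicks. At the period $\tau=4\pi$ the free rotation is the identity, and the evolution is

$$\psi_{t+1}=K\mathcal N(\psi_t),\qquad K=e^{-ik\cos\theta},\qquad \mathcal N(\varphi)=e^{ig|\varphi|^2}\varphi. \tag{1}$$

Here $k>0$ is the kick strength, and $g\in\mathbb R$ is the coupling, equal to $\tilde u\tau$ in [2]. Functions of $\theta$ act by multiplication on $\hat\varphi(\theta)=\sum_n\varphi(n)e^{in\theta}$. Up to a constant phase, (1) also describes every period $\tau=2\pi l$ with quasi-momentum $\beta$ such that $l(\beta+\frac12)\in\mathbb Z$. Since $K^*nK=n+k\sin\theta$, the group velocity is $v(\theta)=k\sin\theta$.

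The persistence of the resonance is explained in [2] by the decay $|\psi_t(n)|^2\sim1/t$ of the linear solution. This argument does not give a proof. The sum $\sum 1/t$ diverges, and at the edge of the distribution the linear density is as large as $t^{-2/3}$. Moreover, for large $g$ the solution need not resemble a linear one at any stage. Later studies of resonantly kicked condensates [4,5] are numerical or perturbative. Rigorous decay results for the related discrete nonlinear Schrödinger equation [6] require small data and powers above the cubic. We know of no published lower bound on the spreading of the state $\delta_0$ used in [2] at any $g\ne0$.

The quantities we consider are

$$M(w,t)=\sum_{n\ge wt}|\psi_t(n)|^2,\qquad \langle|p|^q\rangle_t=\sum_n|n|^q|\psi_t(n)|^2 .$$

Set $\gamma_k=2/5$ if $k$ is an integer multiple of $4\pi/(3\sqrt3)$, and $\gamma_k=1/3$ otherwise. The values $k=2.5$ and $k=\pi$ used in [2] both have $\gamma_k=1/3$.

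**Theorem.** *Let $k>0$ and $g\in\mathbb R$ be arbitrary. Let $\psi_0$ be normalized and finitely supported, and let $\gamma>\gamma_k$.*

*(i) If $w>k$, then $M(w,t)$ decays exponentially. If $w<k$, then $t^{-1}\log M(w,t)\to0$.*

*(ii) For every $w<k$,*
$$\limsup_{t\to\infty}\,t^{\gamma}M(w,t)=\infty .$$

*(iii) For every $q>0$, we have $\langle|p|^q\rangle_t=O(t^q)$ and*
$$\limsup_{t\to\infty}\,t^{\gamma-q}\langle|p|^q\rangle_t=\infty .$$
*The same holds for the time average $t^{-1}\sum_{s\le t}\langle|p|^q\rangle_s$.*

By reflection, the same statements hold for negative momenta. For $q=2$ the upper growth exponent lies between $2-\gamma_k$ and $2$, so transport is superdiffusive at every coupling.

Section II proves (i) by complex analysis, in the spirit of the uniqueness theorems for discrete Schrödinger evolutions [7]. Section III contains the main estimate: the part of a solution of small mass $\mu$ that moves at nearly maximal speed is almost conserved up to times close to $\mu^{-1/\gamma_k}$. It uses normal-form corrections [8] and an interaction Morawetz functional [9,10]. The closest earlier result is that of Ifrim and Tataru [10], whose bilinear bounds reach the time $\mu^{-3}$ for nondegenerate dispersion on the line. We must also handle inflection points, two branches with equal velocities, and resonances modulo $2\pi$. Section IV shows that a failure of (ii) would force exponential decay, contradicting (i). It adapts the propagation observables of Sigal and Soffer [11] and the Froese–Herbst strategy of successively improving decay [12].

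We write $\|\cdot\|_r$ for the $\ell^r$ norm and $\|\cdot\|=\|\cdot\|_2$. We call $\|\varphi\|^2$ the mass, and put $\langle x\rangle=(1+x^2)^{1/2}$. The function $N(\varphi)=\mathcal N(\varphi)-\varphi$ satisfies, pointwise,

$$|N(\varphi)|\le|g||\varphi|^3,\qquad |N(\varphi)-ig|\varphi|^2\varphi|\le g^2|\varphi|^5 .$$

## II. Front of the momentum distribution

In this Section we determine the speed of the front. The operator $e^{\lambda n}Ke^{-\lambda n}$ has symbol of modulus $e^{k\sin\theta\sinh\lambda}$. Hence every solution of $\varphi_{t+1}=Ke^{iV_t}\varphi_t$ with real potentials $V_t(n)$, and in particular every solution of (1), obeys

$$\|e^{\lambda n}\varphi_t\|\le e^{k(t-s)\sinh\lambda}\|e^{\lambda n}\varphi_s\|\qquad(\lambda\ge0,\ t\ge s). \tag{2}$$

The map $z\mapsto e^{ig|z|^2}z$ is $(1+2|g|)$-Lipschitz on the unit disc. Thus two solutions of (1) of mass at most one satisfy

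$$\|e^{n}(\psi_t-u_t)\|\le e^{c_*(t-s)}\|e^{n}(\psi_s-u_s)\|,\qquad c_*=k\sinh1+\log(1+2|g|). \tag{3}$$

**Proof of (i).** For $w>k$, apply (2) with $\lambda$ so small that $k\sinh\lambda<\lambda w$.

For the other direction, let $n_0$ be the largest site in the support of $\psi_0$. Iterating (1) gives

$$e^{ikt\cos\theta}\hat\psi_t(\theta)=\widehat{\mathcal N(\psi_0)}(\theta)+\sum_{s=1}^{t-1}e^{iks\cos\theta}\,\widehat{N(\psi_s)}(\theta). \tag{4}$$

Take $\theta=a-i\lambda$ with $\lambda>0$. We have $|\widehat{N(\psi_s)}(\theta)|\le|g|\,\|e^{\lambda n/3}\psi_s\|^3$. By (2), the $s$th term of (4) is therefore at most

$$|g|\,e^{\lambda n_0}\exp\{-ks[\sin a\sinh\lambda-3\sinh(\lambda/3)]\}.$$

At $a=\pi/2$ the bracket equals $4\sinh^3(\lambda/3)>0$. So (4) converges, as $t\to\infty$, to a function $E$ holomorphic near the half-line $\theta=\pi/2-i\lambda$, $\lambda>0$. The same bound shows that

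$$e^{-\lambda n_0}|E(\pi/2-i\lambda)|\to|\psi_0(n_0)|\ne0\qquad(\lambda\to\infty).$$

Hence $E(\pi/2-i\lambda)\neq0$ for some arbitrarily small $\lambda\in(0,1/2)$. For such $\lambda$ and large $t$,

$$\sum_ne^{\lambda n}|\psi_t(n)|\ge c\,e^{\lambda kt}.$$

Let $0<w<k$. The sites $n<wt$ contribute $O(e^{\lambda wt})$ to this sum. The sites $n>3kt$ contribute $O(1)$, by (2) with weight $e^{2\lambda n}$. The Cauchy–Schwarz inequality on the remaining sites gives $M(w,t)\ge c\,t^{-1}e^{-4\lambda kt}$. Letting $\lambda\to0$, and using that $M$ is monotone in $w$, proves (i). ∎

## III. Small-mass regime

In this Section $u_t$ is a solution of (1) with $\|u_t\|^2\le\mu$, where $\mu$ is sufficiently small. We fix $\varepsilon\in(0,1/4)$, and $I$ is an interval of $T\ge\mu^{-2}$ consecutive times. Constants in $\lesssim$ may depend on $k$, $g$, $\varepsilon$ and the cutoffs, but not on $u$, $\mu$ or $I$.

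A *multiplier* is a smooth real function of $\theta$. Its kernel decreases rapidly, so it is bounded on every $\ell^r$. We call it *flat* if it is constant near each of the inflection points $\pm\pi/2$, and *regular* if it vanishes near both.

**Lemma 1.** *For every regular $P$,*

$$\sum_{t\in I}\|u_t\|_\infty^4\lesssim T\mu^3,\qquad \sum_{t\in I}\|u_t\|_6^6\lesssim T\mu^4, \tag{5}$$

$$\sum_{t\in I}\|Pu_t\|_\infty^2\lesssim T\mu^{2-\varepsilon},\qquad \sum_{t\in I}\|PN(u_t)\|_1^2\lesssim T\mu^{4-\varepsilon}. \tag{6}$$

*Proof.* Van der Corput's lemma gives $\|K^t\|_{1\to\infty}\lesssim\langle t\rangle^{-1/3}$, and $\|PK^t\|_{1\to\infty}\lesssim\langle t\rangle^{-1/2}$ for regular $P$.

Consider a time interval of length $l$. We use Duhamel's formula, the $TT^*$ argument and Young's inequality in time. Since $\|N(u)\|_1\le|g|\mu\|u\|_\infty$, they give

$$\|u\|_{\ell^4_t\ell^\infty_n}\lesssim l^{1/12}\mu^{1/2}+l^{2/3}\mu\,\|u\|_{\ell^4_t\ell^\infty_n}.$$

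For $l$ a small multiple of $\mu^{-3/2}$ the last term is absorbed, and $\sum\|u_t\|_\infty^4\lesssim l^{1/3}\mu^2\lesssim l\mu^3$. Summing over such intervals proves (5), because $\|u\|_6^6\le\mu\|u\|_\infty^4$.

If $\theta_1,\theta_2,\theta_3$ lie in $\{\pm\pi/2\}$, so does $\theta_1-\theta_2+\theta_3$ modulo $2\pi$. We can therefore choose a multiplier $Z$, equal to one near $\pm\pi/2$, with $P(|Zu|^2Zu)=0$. Then $P'=1-Z$ is regular and

$$\|PN(u)\|_1\lesssim\mu\big(\|P'u\|_\infty+\|u\|_\infty^2\big). \tag{7}$$

Now take an interval of length $l=\lceil\mu^{-2+2\varepsilon}\rceil$, and put $x(P)=\|Pu\|_{\ell^2_t\ell^\infty_n}$. Write $P=\tilde PP$ with $\tilde P$ regular. The same argument, with (7) and $\|u\|_\infty^2\le\mu$, gives

$$x(P)\lesssim l^{1/4}\mu^{1/2}+l^{1/2}\mu\,x(P')+l\mu^2\lesssim\mu^{\varepsilon/2}+\mu^\varepsilon x(P').$$

Iterate this $\lceil1/\varepsilon\rceil$ times and finish with the trivial bound $x\lesssim\mu^{-1/2}$. The result is $x(P)^2\lesssim\mu^\varepsilon\lesssim l\mu^{2-\varepsilon}$, which gives the first bound in (6). The second follows from it, (5) and (7). ∎

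The next lemma limits the overlap of waves with different velocities.

**Lemma 2.** *Let $P_1,P_2$ be flat, with $\min_{\operatorname{supp}P_1}v>\max_{\operatorname{supp}P_2}v$. Then*

$$X(P_1,P_2):=\sum_{t\in I}\sum_{x,y}\frac{|P_1u_t(x)|^2|P_2u_t(y)|^2}{\langle x-y\rangle^2}\lesssim T\mu^{4-\varepsilon}.$$

*Proof.* Take a nonzero Schwartz function $\omega\ge0$ with Fourier support in $[-1,1]$. Let $h$ be a primitive of $\omega*\langle\cdot\rangle^{-2}$. Then $h$ is bounded and has Fourier support in $[-1,1]$. Also $h'\asymp\langle\cdot\rangle^{-2}$ and $|h''|\lesssim h'$. For a large constant $L$ define

$$\mathcal I(u)=\sum_{x,y}h\Big(\frac{x-y}L\Big)|P_1u(x)|^2|P_2u(y)|^2,\qquad|\mathcal I(u)|\lesssim\mu^2 .$$

*The kick.* On $\ell^2(\mathbb Z^2)$ put $W=P_1\mathcal N(u_t)\otimes P_2\mathcal N(u_t)$ and $\mathcal K=K\otimes K$. Let $H$ and $\rho^2$ be multiplication by $h((x-y)/L)$ and $h'((x-y)/L)$.

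For a convolution $C$ with rapidly decreasing kernel, Taylor's formula gives, uniformly in $L\ge1$,

$$\|[\rho,C]W\|\lesssim L^{-1}\|\rho W\|,\qquad \big\|\rho^{-1}\big([H,C]-L^{-1}\rho^2[x-y,C]\big)W\big\|\lesssim L^{-2}\|\rho W\|.$$

We have $\mathcal K^*[x-y,\mathcal K]=v(\theta_1)-v(\theta_2)$. On the Fourier support of $W$ this agrees with a smooth function $\nu(\theta_1,\theta_2)\ge c>0$ on the whole torus. Therefore, for $L$ large,

$$\begin{aligned}\mathcal I(u_{t+1})-\mathcal I(\mathcal N(u_t))&=L^{-1}\langle\rho W,\nu\rho W\rangle+O(L^{-2})\|\rho W\|^2\\&\gtrsim L^{-1}\|\rho W\|^2\gtrsim L^{-1}\|\rho\mathcal KW\|^2 .\end{aligned}\tag{8}$$

The last expression controls the summand of $X$ at time $t+1$.

*The nonlinear phase.* The difference $|\mathcal I(\mathcal N(u))-\mathcal I(u)|$ is at most a constant times $\mu$ times the supremum of

$$\Big|\sum_xH_0(x)\big(|P\mathcal N(u)|^2-|Pu|^2\big)(x)\Big|\lesssim|\operatorname{Im}\Lambda(u)|+\|u\|_6^6,\qquad\Lambda(u)=\langle H_0Pu,P(|u|^2u)\rangle .$$

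The supremum is over $P\in\{P_1,P_2\}$ and $H_0(x)=h(\pm(x-y)/L)$, $y\in\mathbb Z$. Multiplication by $H_0$ enlarges Fourier supports by at most $1/L$.

Choose $\zeta\le\pi/48$ so that $P_1$ and $P_2$ are constant within $20\zeta$ of $\pm\pi/2$, and require $L>1/\zeta$. Let $Z_\pm$ equal one within $5\zeta$ of $\pm\pi/2$ and be supported within $6\zeta$. Let $Z_0$ equal one near both points and be supported within $\zeta$ of them. Put

$$d_\pm=Z_\pm u,\quad d=d_++d_-,\quad f_0=Z_0u,\quad f_1=d-f_0,\quad f_2=u-d .$$

Expand $\Lambda(u)-\Lambda(d)$ in $f_0,f_1,f_2$. Every term contains $f_2$. A term whose other three factors are $f_0$ vanishes, by its Fourier supports. Every other term has two factors among $f_1,f_2$, so it is $\lesssim\mu(\|f_1\|_\infty^2+\|f_2\|_\infty^2)$. Both $f_1$ and $f_2$ are regular multipliers applied to $u$.

It remains to estimate $\Lambda(d)$. The part of $|d|^2d$ with frequencies near $\pm\pi/2$ is

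$$(|d_\pm|^2+2|d_\mp|^2)d_\pm+d_\mp^2\bar d_\pm ,$$

and $P$ acts on it and on $d_\pm$ as a real constant. The first summand contributes a real number to $\Lambda(d)$. Hence $|\operatorname{Im}\Lambda(d)|\lesssim\|d_+d_-\|^2$.

Fix $P_\pm$ equal to one within $\pi/8$ of $\pm\pi/2$ and supported within $\pi/4$. Since $d_\pm=Z_\pm P_\pm u$, the Cauchy–Schwarz inequality gives $\sum_{t\in I}\|d_+d_-\|^2\lesssim X(P_+,P_-)$.

Summing (8) over time and using Lemma 1, we obtain

$$X(P_1,P_2)\lesssim\mu^2+T\mu^{4-\varepsilon}+\mu X(P_+,P_-).$$

Apply this first to the pair $(P_+,P_-)$, absorbing the last term, and then to the general pair. Since $\mu^2\le T\mu^4$, the lemma follows. ∎

We now estimate the flux of mass across a velocity close to $k$. The set

$$\Theta=\{\theta:\ 4k\cos^3\theta\in2\pi\mathbb Z\setminus\{0\}\}$$

is finite modulo $2\pi$. Fix $w_*\in(0,k)$ larger than all those numbers $v(\theta)$ and $v(3\theta-\pi)$, $\theta\in\Theta$, that are smaller than $k$. For $w_*<w_1<w_2<k$, let $F$ be a smooth function of $v(\theta)$ with values in $[0,1]$, equal to $0$ for $v\le w_1$ and to $1$ for $v\ge w_2$. Define

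$$J(y)=\operatorname{Im}\langle Fy,|y|^2y\rangle .$$

**Proposition 3.** *Let $I'\subset I$ be an interval with $|I'|\le R$. Let $\eta_t(n)\in[0,1]$ have Lipschitz constant $O(1/R)$ in $(t,n)$. Then*

$$\Big|\sum_{t\in I'}J(\eta_tu_t)\Big|\lesssim T\mu^{1+1/\gamma_k-\varepsilon}.$$

*Proof.* Put $y_t=\eta_tu_t$. The commutator of $\eta_t$ with $K$ or with a multiplier has norm $O(1/R)$. In particular,

$$y_{t+1}=K\big(y_t+\eta_tN(u_t)+e_t\big),\qquad\|e_t\|\lesssim\mu^{1/2}/R. \tag{9}$$

All quartic forms below are bounded on $\ell^2$. Dropping $e_t$, or moving $\eta_t$ through a multiplier, thus costs $O(\mu^2/R)$ per step. The total cost is $O(\mu^2)$, which is acceptable.

For a smooth symbol $r(\theta_1,\theta_2,\theta_3)$, with $\theta_4=\theta_1-\theta_2+\theta_3$, set

$$Q_r(y)=(2\pi)^{-3}\int r\,\hat y(\theta_1)\overline{\hat y(\theta_2)}\hat y(\theta_3)\overline{\hat y(\theta_4)}\,d\theta_1d\theta_2d\theta_3 .$$

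Expanding $r$ in a Fourier series writes $Q_r$ as a rapidly convergent combination of sums $\sum_n y_1\bar y_2y_3\bar y_4$, where the $y_j$ are translates of $y$. By symmetry, $Q_m(y)=-4iJ(y)$, and $Q_r(Ky)=Q_{re^{-i\Omega}}(y)$, where

$$m=\sum_{j=1}^4(-1)^{j+1}F(\theta_j),\qquad\Omega=k\sum_{j=1}^4(-1)^{j+1}\cos\theta_j .$$

We claim that at every point of the three-dimensional torus one of the following holds.

- (a) The symbol $m$ vanishes nearby.
- (b) The four angles form two pairs, with distinct velocities within each pair.
- (c) $e^{i\Omega}\ne1$.
- (d) $\Omega=0$, and no angle equals $\pm\pi/2$.
- (e) $\gamma_k=2/5$, three velocities equal $-k/2$, and the fourth equals $k$.

If no three velocities coincide, (b) holds. Otherwise, by symmetry, assume $v(\theta_1)=v(\theta_2)=v(\theta_3)$.

If $\theta_2$ equals $\theta_1$ or $\theta_3$, then all four velocities coincide and $\Omega=0$. This gives (a) when the common velocity is $\pm k$, and (d) otherwise.

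In the remaining case the angles are $(\theta,\pi-\theta,\theta,3\theta-\pi)$ with $\cos\theta\neq0$, and $\Omega=4k\cos^3\theta$. If $\theta\notin\Theta$, we have (c). If $\theta\in\Theta$, the choice of $w_*$ gives (a), unless $\sin(3\theta-\pi)=1$. That equation forces $\theta\in\{7\pi/6,11\pi/6\}$, and so $3\sqrt3k/2\in2\pi\mathbb Z$. This is (e), and the claim is proved.

By a finite partition of unity, it suffices to treat a piece $m'$ of $m$ supported close to one point. We may insert in the $j$th factor a flat multiplier $P_j$ that equals one near $\theta_j$ and has small support. It is regular unless $\theta_j=\pm\pi/2$.

*Case (b).* The Cauchy–Schwarz inequality and Lemma 2, applied to the two pairs, give the bound $T\mu^{4-\varepsilon}$.

*Case (e).* Apply Lemma 2 to the fast factor and one slow factor, and (6) to the other two. This gives
$$(T\mu^{4-\varepsilon})^{1/2}(T\mu^{3-\varepsilon})^{1/2}=T\mu^{7/2-\varepsilon}.$$

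*Case (c).* Put $G=Q_r$ with $r=m'/(e^{-i\Omega}-1)$. Then $Q_{m'}(y)=G(Ky)-G(y)$. By (9), up to $O(\mu^2)$,

$$\sum_{t\in I'}Q_{m'}(y_t)=-\sum_{t\in I'}\Big[G\big(K(y_t+\eta_tN(u_t))\big)-G(Ky_t)\Big]. \tag{10}$$

The form $G(K\,\cdot)$ has a smooth symbol. By Hölder's inequality each bracket is $\lesssim\|N(u_t)\|\,\|u_t\|_6^3\lesssim\|u_t\|_6^6$, and (5) applies.

*Case (d).* With $\sigma=\theta_1+\theta_3$ we have, locally,

$$\Omega=-4k\cos\frac\sigma2\,\sin\frac{\theta_1-\theta_2}2\,\sin\frac{\theta_2-\theta_3}2 .$$

The symbol $m$ vanishes on the transversal surfaces $\theta_1=\theta_2$ and $\theta_2=\theta_3$. It is therefore smoothly divisible by the product of the two sines. It follows that $r=m'(1+e^{i\sigma})/(e^{-i\Omega}-1)$ is smooth. Define

$$G=\sum_{l\ge0}(-1)^lQ_{re^{il\sigma}} .$$

The factor $e^{il\sigma}$ translates the product $y_1y_3$ by $l$ sites. So the series converges absolutely, and $|G|$ is bounded by a rapidly convergent combination of terms $\|y_1y_3\|_1\|y_2y_4\|_1$. The same is true of $G(K\,\cdot)$.

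Telescoping in $l$ gives $G(Ky)-G(y)=Q_{m'}(y)$, so (10) holds again. Expand its bracket so that each term has a factor $\eta_tN(u_t)$. Place that factor in $\ell^1$, its partner in $\ell^\infty$, and the other two in $\ell^2$. All the $P_j$ are regular, so (6) bounds the sum by

$$\mu\sum_{i,j}\sum_{t\in I}\|P_iN(u_t)\|_1\big(\|P_ju_t\|_\infty+\|P_jN(u_t)\|_1\big)\lesssim T\mu^{4-\varepsilon}.$$

The exponent $1+1/\gamma_k$ equals $4$ when $\gamma_k=1/3$ and $7/2$ when $\gamma_k=2/5$. The proposition follows. ∎

## IV. Momentum spreading in the resonant regime

We return to the normalized solution $\psi_t$ of the Theorem. Suppose that little mass lies beyond a ray $n=wt$. Then Section III applies to that part of the solution, however large $g$ is.

**Proposition 4.** *Let $w_*\le w<w'<k$, and suppose $M(w,t)=O(t^{-\gamma_0})$ for some $\gamma_0>\gamma_k$. Then $M(w',t)=O(t^{-p})$ for every $p$.*

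*Proof.* Choose $\varepsilon\in(0,1/4)$ and $a>0$ with

$$2a\le\min\{\gamma_0(1/\gamma_k-\varepsilon)-1,\ 1/12\}.$$

We show that, for every $\gamma\ge\gamma_0$,

$$M(w,t)=O(t^{-\gamma})\quad\Longrightarrow\quad M(w',t)=O(t^{-\gamma-a/3}). \tag{11}$$

Since $a$ does not depend on $\gamma$ or on the rays, finitely many applications with intermediate rays prove the proposition.

Take $w<w_1<w_2<w_3<w'$, let $F$ be as in Section III, and put $b=w_3-w_2$. Let $\eta$ be smooth and nondecreasing, equal to $0$ below $w_3$ and to $1$ above $w'$. Put $\chi=\eta^2$. For fixed large $t$ and $i=1,2$, define

$$\chi_{i,s}(n)=\chi\Big(\frac{n-w_i(s-t)}t\Big),\qquad B_{i,s}(\varphi)=\langle\chi_{i,s}\varphi,F_i\chi_{i,s}\varphi\rangle,$$

where $F_1=F$ and $F_2=1-F$. We follow $B_1$ forward, from $t$ to $t_1=\lceil t^{1+a}\rceil$. We follow $B_2$ backward, from $t$ to $s_0=\lfloor bt/4k\rfloor$. On these ranges $\chi_{i,s}$ is supported in $n\ge ws+bt$.

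At the central time,
$$M(w',t)\le B_{1,t}(\psi_t)+B_{2,t}(\psi_t).$$
Choose $\mu=Ct^{-\gamma}$ so that $M(w,s)\le\mu$ for all $s\ge s_0$. At the endpoints, the hypothesis and (2) give

$$B_{1,t_1}(\psi_{t_1})\lesssim\mu t^{-a/3},\qquad B_{2,s_0}(\psi_{s_0})\lesssim e^{-bt}. \tag{12}$$

Divide the two ranges into $O(t^a)$ windows of length at most $R=\lfloor bt/2c_*\rfloor$. On a window starting at $s_1$, let $u$ solve (1) with $u_{s_1}=1_{n\ge ws_1}\psi_{s_1}$. Its mass is at most $\mu$. By (3), $B_{i,s}(\psi_s)=B_{i,s}(u_s)+O(e^{-bt/2})$ throughout the window.

For the kick, Taylor's formula gives, in operator norm,

$$K^*\chi_{i,s+1}K=\chi_{i,s}+t^{-1}\chi'_{i,s}\,(v-w_i)+O(t^{-2}),$$

where $\chi'_{i,s}$ denotes $\chi'$ at the same argument. The function $(\chi\chi')^{1/2}$ is Lipschitz, since $\chi\chi'$ is nonnegative with bounded second derivative. Write $\xi_{i,s}=(\chi_{i,s}\chi'_{i,s})^{1/2}$. For $\|\varphi\|^2\le\mu$, commuting the factors gives

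$$B_{i,s+1}(K\varphi)-B_{i,s}(\varphi)=\frac2t\big\langle\xi_{i,s}\varphi,(v-w_i)F_i\,\xi_{i,s}\varphi\big\rangle+O(\mu t^{-2}).$$

The main term is nonnegative for $i=1$ and nonpositive for $i=2$.

For the nonlinear phase, expanding and commuting one factor $\chi_{i,s}^{1/2}$ through $F$ gives

$$B_{i,s}(\mathcal N(u_s))-B_{i,s}(u_s)=(-1)^i\,2g\,J(\chi_{i,s}^{1/2}u_s)+O\big(\|u_s\|_6^6+\mu^2/t\big).$$

Apply (5) and Proposition 3 with $T=R+\lceil\mu^{-2}\rceil$. Across one window, $B_1$ can decrease, and $B_2$ can increase, by at most a constant times

$$(t+\mu^{-2})\mu^{1+1/\gamma_k-\varepsilon}+\mu/t+\mu^2+e^{-bt/2}\lesssim\mu t^{-2a}.$$

Here we used the choice of $a$, together with $1/\gamma_k\ge5/2$ and $\gamma>1/3$. Summing over the windows and using (12) proves (11). ∎

The last step improves polynomial decay to exponential decay.

**Proposition 5.** *Let $0<w<w'<k$, and suppose $M(w,t)\le C_1^2(1+t)^{-4}$ for all $t\ge0$. Then $M(w',t)$ decays exponentially.*

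*Proof.* Put $A=120(1+k)$. Take $B>\max(n_0,0)$, to be fixed later, and set

$$\Gamma_D(t)=B+A\sqrt{D(t+D)} .$$

Consider the statement

$$(H_D):\qquad|\psi_t(n)|\le e^{-D}\quad\text{whenever }t\ge0\text{ and }n\ge wt+\Gamma_D(t).$$

We show that $(H_D)$ implies $(H_{3D/2})$ for all $D\ge D_0$, where $D_0$ does not depend on $B$.

Fix $(t,n)$ with $n\ge wt+\Gamma_{3D/2}(t)$. If $t\ge e^D$, the hypothesis already gives $|\psi_t(n)|\le C_1e^{-2D}$. We may thus assume $t<t_1:=\lceil e^D\rceil$. Set

$$d=\sqrt{D(t+D)},\qquad\kappa=D/d\le1,\qquad\bar w=w+A\kappa/2+6\kappa,\qquad\Delta_s=6\kappa|s-t|+Ad/10 .$$

Call a site $j$ *inner* at time $s\ge0$ if $j<ws+\Gamma_D(s)$. The function $\Gamma_D$ is concave, with slope $A\kappa/2$ at $t$. Also $\Gamma_{3D/2}(t)-\Gamma_D(t)\ge Ad/5$. So an inner site satisfies

$$j-n<(w+A\kappa/2)(s-t)-Ad/5 .$$

Using $\kappa t\le d$ and $A\ge120$, we obtain, for all $s\ge0$,

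$$j-n-\bar w(s-t)<-\Delta_s. \tag{13}$$

We split the site $n$ into fast and slow waves. Let $\Phi(z)=\pi^{-1/2}\int_{-\infty}^0e^{-(z+r)^2}dr$. This function is entire and satisfies

$$\Phi(z)+\Phi(-z)=1,\qquad|\Phi(x+iy)|\le\exp\{y^2-\max(-x,0)^2\}.$$

Define

$$\Pi_\pm(\theta)=\Phi\big(\pm\sqrt D\,(v(\theta)-\bar w)/\kappa\big),\qquad\varphi_s^\pm=K^{s-t}\Pi_\pm\delta_n\quad\text{for }\pm(s-t)\ge0 .$$

Then $\|\varphi_s^\pm\|\le1$, and Duhamel's formula gives

$$\psi_t(n)=\langle\varphi_0^-,\psi_0\rangle+\sum_{s=0}^{t-1}\langle\varphi_s^-,N(\psi_s)\rangle-\sum_{s=t}^{t_1-1}\langle\varphi_s^+,N(\psi_s)\rangle+\langle\varphi_{t_1}^+,\psi_{t_1}\rangle. \tag{14}$$

We claim that

$$\|1_{\rm inner}\,\varphi_s^\pm\|\le e^{-3D}. \tag{15}$$

Choose $\lambda=6D/\Delta_s$, so that $\lambda\le\kappa/(2+2k)$ and $\lambda\kappa|s-t|\le D$. Insert the weight $e^{-\lambda(j-n)}$. By (13) and Plancherel's theorem, the left side of (15) is at most

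$$e^{-6D}\sup_{\theta\in\mathbb R}\ e^{-(s-t)(v(\theta)\sinh\lambda-\lambda\bar w)}\,|\Pi_\pm(\theta+i\lambda)| .$$

Put $z=\max\{\mp(v(\theta)\cosh\lambda-\bar w)/\kappa,\,0\}$. Since $|\sinh\lambda-\lambda\cosh\lambda|\le\lambda^3$, the exponential inside the supremum is at most $e^{Dz+D}$. Since $|\operatorname{Im}v(\theta+i\lambda)|\le2k\lambda\le\kappa$, we have $|\Pi_\pm(\theta+i\lambda)|\le e^{D-Dz^2}$. As $z-z^2\le1/4$, the claim follows.

The support of $\psi_0$ is inner. By (15), the inner sites contribute at most $(2+|g|t_1)e^{-3D}$ to (14). On the other sites, $(H_D)$ gives

$$\|1_{\text{not inner}}\,N(\psi_s)\|\le|g|e^{-2D}C_1(1+s)^{-2},$$

which is summable in $s$. These sites contribute at most $C_1t_1^{-2}$ to the last term of (14). Altogether $|\psi_t(n)|\le C_2e^{-2D}$, where $C_2$ depends only on $g$ and $C_1$. For $D\ge D_0$ this is at most $e^{-3D/2}$, as required.

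Now choose $B$ so large that $(H_{D_0})$ holds. This is possible because the hypothesis handles all but finitely many times, and each $\psi_t$ lies in $\ell^2$. Then $(H_D)$ holds for every $D=(3/2)^jD_0$.

For small $c>0$ and large $t$, one such $D$ lies in $[ct,3ct/2]$ and satisfies $\Gamma_D(t)\le(w'-w)t$. Hence $|\psi_t(n)|\le e^{-ct}$ for $n\ge w't$. Sum this over $n\le2kt$, and use the exponential decay of $M(2k,t)$ for the remaining sites. ∎

**Proof of (ii) and (iii).** Suppose that $M(w,t)=O(t^{-\gamma})$ for some $w<k$ and $\gamma>\gamma_k$. Increasing $w$, we may assume $w\ge w_*$. Propositions 4 and 5 then give exponential decay of $M(w',t)$ for some $w'<k$. This contradicts (i), and proves (ii).

The upper bound in (iii) follows from (2) and its reflection. The lower bound follows from $\langle|p|^q\rangle_t\ge(kt/2)^qM(k/2,t)$.

For the time average, let $15t/16\le s\le t$ and split $\psi_s$ at $n=kt/4$. Evolve both parts with the potentials $V=g|\psi|^2$, and apply (2) with $\lambda=1$ to the left part. This gives

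$$\|1_{n\ge kt/4}\,\psi_s\|\ge M(k/2,t)^{1/2}-e^{-kt/8}.$$

The lower bound therefore holds on a fixed fraction of the times $s\le t$, and so for the average. ∎

## V. Conclusions

We have shown that a cubic phase of any strength and either sign cannot stop resonant transport from a finitely supported state. The front speed is exactly $k$. For the initial state and kick strengths of [2], the mean square momentum and its time average exceed $t^{5/3-\varepsilon}$ at arbitrarily large times. The upper growth exponent of the $q$th moment is within $1/3$ of its ballistic value, for every $q$.

Some restriction on the initial state is necessary, as the continuation argument of MacKay and Aubry [13] shows. Fix $\lambda>0$ and $g\notin2\pi\mathbb Z$. Write $\varphi=(1-\|f\|^2)^{1/2}\delta_0+f$ with $f(0)=0$, and let $z$ be the phase factor of $K\mathcal N(\varphi)(0)$. Consider the equations $K\mathcal N(\varphi)(n)=zf(n)$ for $n\neq0$. They hold at $k=0$, $f=0$, where their derivative in $f$ is $1-e^{ig}\ne0$. For small $k$, the implicit function theorem gives a solution with $e^{\lambda|n|}f\in\ell^2$. Conservation of mass then yields $K\mathcal N(\varphi)=z\varphi$. This exponentially localized state does not spread at all.

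The Theorem stops short of the law $\langle p^2\rangle\sim a t^2$ observed in [2], and its polynomial lower bounds hold along sequences of times. It does not cover higher-order resonances or the Gross–Pitaevskii model, in which the nonlinearity acts in position space. Heuristically, the value $1/3$ reflects a real mechanism. Waves at $\theta$ and $\pi-\theta$ travel together with opposite effective masses, and such pairs can accelerate themselves [14]. Scaling suggests that a pair of mass $\mu$ can change its velocity in a time of order $\mu^{-3}$. A proof of the quadratic law would have to show that this mechanism cannot slow down all of the outgoing mass.
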